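\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\it #1.}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A particle system beyond the Monte Carlo rate]
{Convergence beyond the Monte Carlo rate of a conservative particle system for the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a system of $N$ particles of equal mass, evolving by binary elastic collisions, which approximates the spatially homogeneous Boltzmann equation with an error $N^{-1+\e}$ on smooth observables, instead of the Monte Carlo error $N^{-1/2}$. The estimate is uniform in time and the simulation costs $N^{1+\e}$ operations per unit of time. It holds for hard spheres and variable hard spheres, with no regularity assumption on the initial measure. No system of $N$ equal particles can improve on the exponent $1$. In squared quadratic Wasserstein distance the error is $N^{-7/12+\e}$, which is below the general rate for independent samples of the exact solution.
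\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Boltzmann equation}
Consider a spatially homogeneous gas in which two molecules with velocities $v,w\in\R^3$ collide at rate $|v-w|^\gamma$ and leave with velocities
\begin{equation}\label{coll}
v'=\frac{v+w}2+\frac{|v-w|}2\sigma,\qquad w'=\frac{v+w}2-\frac{|v-w|}2\sigma .
\end{equation}
Here $\sigma$ follows the uniform probability $d\sigma$ on $\mathbb S^2$, and $\gamma\in(0,1]$. The case $\gamma=1$ is that of hard spheres. The cases $\gamma<1$ are Bird's variable hard spheres \cite{Bird}, the usual model for hard potentials in simulations. Put
\[
U\phi(v,w)=\int\phi(v')\,d\sigma,\qquad D\phi=2U\phi-\phi(v)-\phi(w),\qquad A\phi=|v-w|^\gamma D\phi .
\]
Writing $f(\phi)=\int\phi\,df$, the velocity distribution solves
\begin{equation}\label{be}
\frac d{dt}f_t(\phi)=\frac12(f_t\otimes f_t)(A\phi).
\end{equation}

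\subsection{Stochastic particle systems}
The systems of Kac \cite{Kac}, Nanbu \cite{Nanbu} and Babovsky \cite{Bab} replace $f_t$ by the empirical measure of $N$ particles whose collision partners and angles are drawn independently. For Nanbu's system, Fournier and Mischler \cite{FM} proved a mean squared Wasserstein error $N^{-1/2+\e}$ on bounded time intervals. This is almost the general rate for $N$ independent samples of $f_t$.

On a single observable, these systems cannot do better than $N^{-1/2}$. A careful choice of the initial particles does not help, because the collisions recreate the noise. An accuracy $\delta$ therefore costs at least $\delta^{-2}$ operations.

\subsection{Aims}
The numerical question behind \cite{FM} is which accuracy a system of colliding particles can reach at a given cost. We show that $N^{-1/2}$ is not the limit, and we find the optimal exponent for smooth observables. The collisions remain exactly those of \eqref{coll}. We only change the way they are chosen: each choice is biased against the sampling error accumulated so far.

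\subsection{Assumptions and notation}
Let $\br v=(1+|v|^2)^{1/2}$, and $m_k(h)=|h|(\br v^k)$ for a signed measure $h$. We denote by $\cP$ the set of probability measures $f$ on $\R^3$ with all moments finite, $f(v)=0$ and $f(|v|^2)=3$. For a measure which is not a Dirac mass, the last two conditions are a choice of frame and units. For $k\ge3$ we set
\[
|\phi|_k=\sup\br v^{-k}|\phi|,\qquad \|\phi\|_{j,k}=\|\br v^{-k}\phi\|_{H^j},\qquad \|h\|_{-2,k}=\|\br v^kh\|_{H^{-2}} .
\]
The last norm is dual to $\|\cdot\|_{2,k}$. By Sobolev's embedding, $|\phi|_k\le C\|\phi\|_{2,k}$, $|\nabla\phi|_k\le C\|\phi\|_{3,k}$ and $\|h\|_{-2,k}\le Cm_k(h)$.

We write $\cW_2$ for the quadratic Wasserstein distance and $M$ for the standard Gaussian law. Finally, $\Pi$ is the orthogonal projection of $L^2(M)$ onto the collision invariants, that is, the span of $1,v_1,v_2,v_3,|v|^2$.

\subsection{Well-posedness}
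We use the following facts, for which see Lu and Mouhot \cite[Section 1]{LM}. The spectral gap in \eqref{gap} goes back to Carleman and Grad.

\begin{theo}\label{wp}
For $f_0\in\cP$, equation \eqref{be} has a unique conservative solution $f_t=S_tf_0$, and each moment of $f_t$ is bounded on $[0,\infty)$. Let $\cL_\infty\phi=\int A\phi(\cdot,w)M(dw)$. There are $C,\lambda_0>0$, depending only on $\gamma$, such that
\begin{equation}\label{gap}
m_2(S_tf_0-M)\le Ce^{-\lambda_0t},\qquad M(\phi\,\cL_\infty\phi)\le-\lambda_0\|\phi-\Pi\phi\|^2_{L^2(M)}
\end{equation}
for all $t\ge0$ and all $\phi$ of polynomial growth.
\end{theo}

\subsection{The balanced particle system}\label{sys}
Fix $0<a<\eta\le1/6$ and set
\[
q=N^{-\eta},\quad p=\lceil2/\eta\rceil,\quad\Lambda=N^a,\quad\tau=\frac1\Lambda\log\frac1{1-q},\quad\kappa=\lceil\log^2N\rceil,\quad N_1=\lfloor N/40\rfloor.
\]
Throughout, $N$ is large in terms of $a$ and $\eta$. The time step is $\tau$, and $1/\tau\le\Lambda N^\eta$.

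\step{Features}
Let $\cC=[-\Lambda,\Lambda)^6$ and $J=\lceil\log_2N\rceil$. For $x\in\R^6$, the vector $\Phi(x)$ has coordinates
\[
\frac{\mathbf 1_Q(x)}{28(J+1)}\Big(\frac{x-x_Q}{s_Q}\Big)^\beta .
\]
Here $Q$ runs over the dyadic subcubes of $\cC$ of generations $0,\dots,J$, with lower corner $x_Q$ and side $s_Q$, and $\beta$ runs over the $28$ multi-indices with $|\beta|\le2$. Thus $\|\Phi(x)\|_{\ell^1}\le1$.

When points carry a mark from a finite set, we use a separate block of coordinates for each mark. We also allow a void outcome, for which $\Phi=0$.

\step{Balanced draws}
Let $\pi_1,\dots,\pi_n$ be laws on a set of outcomes, each outcome $e$ being void or represented by a marked point. Set $Z_0=0$. For $i=1,\dots,n$, draw $e,e'$ independently from $\pi_i$. Put $e_i=e$ with probability
\[
\tfrac12-\tfrac12\big[Z_{i-1}\cdot(\Phi(e)-\Phi(e'))/\kappa\big],\qquad\text{where } [x]=\max(-\tfrac12,\min(x,\tfrac12)),
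\]
and $e_i=e'$ otherwise. Then set $Z_i=Z_{i-1}+\Phi(e_i)-\pi_i(\Phi)$. We call $(e_1,\dots,e_n)$ a \emph{balanced draw} from $(\pi_1,\dots,\pi_n)$.

\step{Rates}
Each particle has a velocity $v_i$ and a label $l_i\in\{0,\dots,p\}$. Define
\[
b_{l,n}=(1-q)q^l+\frac{q^{n+1}}{n+1},\qquad c_n=\frac{q^n}n-\frac{q^{n+1}}{n+1},\qquad
\rho_n(l,l')=\frac{c_n\mathbf 1_{\{l+l'=n-1\}}}{b_{l,n-1}b_{l',n-1}} .
\]
For $q\le1/4$ we have $0\le\rho_n\le2q$ and $\rho_1(0,0)\ge q/2$.

\step{Round number $n$}
For $e=(i,j)$, let $\rho(e)=\rho_n(l_i,l_j)\mathbf 1_{\{i\ne j\}}$ and $\alpha(e)=\min(|v_i-v_j|^\gamma,\Lambda)$. A round has three stages.
\begin{enumerate}
\item Make a balanced draw of $N_1$ \emph{candidates}, each from the uniform law on $\{1,\dots,N\}^2$. The pair $(i,j)$ is represented by the point $(v_i,v_j)$ with mark $(l_i,l_j)$.
\item View the candidates as the edges of a multigraph on $\{1,\dots,N\}$. To each connected component having between $1$ and $\kappa$ edges, attach the law which selects its edge $e$ as a \emph{real} or as a \emph{null} collision with respective probabilities
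\[
\frac{N}{2N_1}\rho(e)\frac{\alpha(e)}\Lambda\qquad\text{and}\qquad\frac N{2N_1}\rho(e)\Big(1-\frac{\alpha(e)}\Lambda\Big),
\]
and is void otherwise. This is a probability since $\kappa q\to0$. Make a balanced draw from these laws, adding the type (real or null) to the mark. The selected pairs are disjoint.
\item Make a balanced draw of the directions $\sigma$ of the real collisions, each from $d\sigma$. The representing point is $((v_i+v_j)/2,|v_i-v_j|/2,\theta,\varphi)$, where $\theta,\varphi$ are the spherical coordinates of $\sigma$. Perform these collisions according to \eqref{coll}. Give the label $n$ to both members of every selected pair, real or null.
\end{enumerate}

\step{Time steps}
A step consists in resetting all labels to $0$ and running the rounds $1,\dots,p$. We denote by $\mu_n$ the empirical measure of the velocities after $n$ steps.

\step{Initial condition}
Let $N_0=2\lceil N^\eta\rceil$. Make a balanced draw $X_1,\dots,X_{N-N_0}$ from $f_0$, representing $v$ by $(v,0)\in\R^6$. Put
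\[
u=-\frac1{N_0}\sum X_i,\qquad z=\frac1{N_0}\Big(3N-\sum|X_i|^2\Big).
\]
If $|u|\le1$ and $|z-3|\le1$, add $N_0/2$ particles at each of the two points $u\pm(\sqrt{z-|u|^2},0,0)$. Otherwise, start from a fixed configuration with mean $0$, mean energy $3$ and speeds at most $3$. In both cases $\mu_0\in\cP$.

This initialization requires a sampler for $f_0$ and its moments of order at most $2$ on dyadic cubes. Nothing about the solution is used afterwards.

\subsection{Main result}

\begin{theo}\label{mr}
Let $\gamma\in(0,1]$, $k\ge3$ and $\e\in(0,1/3]$. Take $\eta=\e/2$, and $a>0$ small enough in terms of $\gamma,k,\e$. Let $f_0\in\cP$ and $f_t=S_tf_0$.

(i) The system conserves momentum and energy exactly. Given $\mu_0$, its simulation up to time $T$ costs at most $C(1+T)N^{1+\e}$ operations.

(ii) For every $r\ge1$ there is $C$ such that, for every $\phi$,
\[
\sup_{n\ge0}\ \E\big[|\mu_n(\phi)-f_{n\tau}(\phi)|^r\big]^{1/r}\le CN^{-1+\e}\|\phi\|_{3,k}.
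\]

(iii) We have $\sup_{n\ge0}\E[\cW_2^2(\mu_n,f_{n\tau})]\le CN^{-7/12+\e}$.

The constants do not depend on $N$, and depend on $f_0$ only through finitely many of its moments. If $f_0$ is the empirical measure of $N$ points, the same conclusions hold with $\mu_0=f_0$.
\end{theo}

Arithmetic operations, comparisons, integer parts, elementary functions and uniform random numbers are counted at unit cost. Point (ii) covers all polynomial observables, such as the stress tensor and the heat flux. Its exponent is optimal for every initial datum, whatever the dynamics and the cost.

\begin{prop}\label{low}
There is $c>0$ such that the following holds for all large $N$ and all $f_0\in\cP$. If $t_n\to\infty$ and each $\nu_n$ is a random empirical measure of $N$ points, then
\[
\sup_n\ \sup_{\|\phi\|_{3,5}\le1}\E|\nu_n(\phi)-f_{t_n}(\phi)|\ge c/N.
\]
\end{prop}

\subsection{Comments}
An accuracy $\delta$ on smooth observables now costs $\delta^{-1-O(\e)}$ operations per unit of time. In (iii), independent samples of $f_t$ give only $N^{-1/2}$ in general, for instance at $t=0$ when $f_0$ consists of two atoms \cite{FG}. We do not claim that $7/12$ is optimal.

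Three difficulties have to be overcome.
\begin{itemize}
\item The collisions must be balanced while involving disjoint pairs. This is the purpose of Stage 2.
\item An error $1/N$ must be reached with time steps as long as $N^{-\e}$. The labels achieve this: in the mean-field limit, the rounds reproduce Wild's series to order $p$.
\item The solution may have atoms at all times, and $|v-w|^\gamma$ is not smooth. Balancing in dimension $6$ gives the rate $1/N$ for functions with three derivatives in $L^2$. We prove that the backward linearized equation preserves these three derivatives around measure solutions, with exponential decay.
\end{itemize}

The result concerns a new system, and is false for those of Kac and Nanbu. We do not treat anisotropic or non-cutoff kernels, Maxwell molecules, or the inhomogeneous equation. The constants are large, and we make no claim about practical values of $N$.

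\subsection{Known results}
For Kac's system with hard spheres, Mischler and Mouhot \cite{MM} proved propagation of chaos uniformly in time. Norris \cite{No} obtained the rate $N^{-1/3}$ in a weighted $\cW_1$ distance, and Heydecker \cite{He} made it uniform in time up to a factor $N^\e$. Rates for other kernels are given by Cortez and Fontbona \cite{CF} and, recently, by Liu \cite{Liu}. Like \cite{MM,No,He}, we propagate local errors with the linearized equation. The smoothing of the gain term and its link with the Radon transform are due to Lions \cite{Lions} and Wennberg \cite{We}.

Low-discrepancy versions of Nanbu's scheme date back at least to L\'ecot \cite{Le}, who treated a simplified case. See Caflisch \cite{Caf} for a survey, \cite{NMTG} for recent work on Fokker--Planck particle methods, and \cite{GC} for particle filters. We know of no earlier proof of a rate better than $N^{-1/2}$ for a system of colliding particles approximating \eqref{be}. Spectral methods \cite{MP} are much faster for smooth densities, but their accuracy relies on this smoothness.

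The principle of the balanced draw is not ours. It is a variant of the self-balancing walk of Alweiss, Liu and Sawhney \cite{ALS}, of online thinning \cite{DFGR}, and of the linear-feedback thinning of Ezeunala, Jha and Jiang \cite{EJJ}. Such walks are used for quadrature in \cite{DM,BJ}. Wild's series \cite{Wild} was used in Monte Carlo schemes by Pareschi, Russo and Wennberg \cite{PR,PW}.

\subsection{Plan of the paper}
Section \ref{prel} contains the probabilistic tools and the cost estimate. Section \ref{main} is devoted to the regularity and stability of the equation. We study one time step in Section \ref{one}, and conclude in Section \ref{unif}.

\section{Preliminaries}\label{prel}

\subsection{Conventions}
The letter $K$ denotes exponents which may depend on $\gamma$, $\eta$ and the weight indices, but never on $a$, $N$ or $r$. For a random variable $X$ and a number $y$, we write $X\prec y$ if there is such a $K$ for which
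\[
\E[|X|^r]^{1/r}\le C_r\Lambda^Ky\qquad\text{for all }r\ge1 .
\]
The constant $C_r$ may depend on $a$. It does not depend on $N$, on time, on the test functions, or on a configuration that we condition on. At the end we choose $a$ so small that the finitely many factors $\Lambda^K$ which matter are at most $N^{\eta/2}$.

An event is \emph{negligible} if its probability is $O(N^{-b})$ for every $b$, with the same uniformity. On such an event, bounds which are polynomial in $N$ suffice.

\subsection{Povzner's inequality}
Let $E=\br v^2+\br w^2$. The numbers $\br{v'}^2$ and $\br{w'}^2$ equal $E(1\pm\ell u)/2$, where $\ell\in[0,1]$ is fixed and $u$ is uniform on $[-1,1]$. By convexity, for $k\ge3$,
\begin{equation}\label{pov}
I_k(v,w):=\int(\br{v'}^k+\br{w'}^k)\,d\sigma\le\frac4{k+2}(\br v^2+\br w^2)^{k/2}.
\end{equation}
If $0<4b<k+2$, it follows that $bI_k-\br v^k-\br w^k\le-c\br v^k+C\min(\br v,\br w)^k$. Hence, for $0\le\alpha\le|v-w|^\gamma$,
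\begin{equation}\label{pov2}
\alpha\,(bI_k-\br v^k-\br w^k)\le-c\,\alpha\br v^k+C\br v^{k-1}\br w^2 .
\end{equation}
Every element of $\cP$ gives mass at least $1/2$ to $\{|w|^2\le6\}$. Taking $b=1$, we get $\frac d{dt}m_k(f_t)\le C_k-m_k(f_t)$, so that
\begin{equation}\label{mom}
m_k(S_tf)\le e^{-t}m_k(f)+C_k(1-e^{-t}),\qquad f\in\cP.
\end{equation}
With \eqref{gap} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{relax}
m_{k+1}(S_tf-M)\le C_k\,m_{2k}(f)^{1/2}e^{-\lambda_0t/2}.
\end{equation}

\subsection{Accuracy of balanced draws}
Given the past, $e_i$ has density
\begin{equation}\label{dens}
1-\int\big[Z_{i-1}\cdot(\Phi(e)-\Phi(e'))/\kappa\big]\pi_i(de')\ \in\ [\tfrac12,\tfrac32]
\end{equation}
with respect to $\pi_i(de)$.

\begin{lem}\label{bal}
Consider a balanced draw of length $n\le N$ with at most $2(p+1)^2$ marks. Let $g$ be a deterministic function of the marked point, vanishing outside $\cC$ and on the void outcome. Then, the norms being summed over the marks,
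\[
\sum_{i=1}^n\big(g(e_i)-\pi_i(g)\big)\prec\min\Big(\|g\|_{H^3(\cC)}+\operatorname{Lip}_\cC g,\ \sqrt N\|g\|_\infty\Big).
\]
\end{lem}

\begin{proof}
\step{Step 1}
Suppose that $g=\theta\cdot\Phi+\tilde g$. We show that, outside a negligible event,
\begin{equation}\label{balest}
\Big|\sum_i\big(g(e_i)-\pi_i(g)\big)\Big|\le\kappa\big(|\theta|+\sqrt n\|\tilde g\|_\infty\big).
\end{equation}
Append $n$ coordinates to $\Phi$. Let $\Phi_i$ have $\tilde g/\|\tilde g\|_\infty$ in the $i$-th new coordinate (with $0/0=0$) and $0$ in the others. Then $|\Phi_i|\le\sqrt2$, so the covariance matrix $\Gamma_i$ of $\Phi_i$ under $\pi_i$ satisfies $0\le\Gamma_i\le2I$. Put $\hat Z_i=\sum_{j\le i}(\Phi_j(e_j)-\pi_j(\Phi_j))$ and note that $\hat Z_{i-1}\cdot\Phi_i=Z_{i-1}\cdot\Phi$.

Let $T$ be the first $i$ with $\|Z_i\|_{\ell^\infty}>\kappa/4$. For $i\le T$ the truncation in \eqref{dens} is inactive, whence
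\[
\E[\hat Z_i\mid\text{past}]=(I-\Gamma_i/\kappa)\hat Z_{i-1}.
\]
Fix $m\le n$ and a unit vector $\vartheta_m$. Define the deterministic vectors $\vartheta_{i-1}=(I-\Gamma_i/\kappa)\vartheta_i$. Then $Y_i=\hat Z_{i\wedge T}\cdot\vartheta_{i\wedge T}$, $i\le m$, is a martingale with increments bounded by $3$. By \eqref{dens}, the sum of its conditional variances is at most
\[
\frac32\sum_{i\le m}\Gamma_i\vartheta_i\cdot\vartheta_i\le\frac{3\kappa}2\sum_{i\le m}\big(|\vartheta_i|^2-|\vartheta_{i-1}|^2\big)\le\frac{3\kappa}2 .
\]
Freedman's inequality \cite{Fr} gives $\Pr(|Y_m|\ge x)\le2\exp(-x^2/(3\kappa+2x))$. For $x=\kappa/4$, this is $2e^{-\kappa/56}$.

The vector $\Phi$ has $O(N^6)$ coordinates. Letting $\vartheta_m$ run over the coordinate vectors and summing over $m$, we find that $\{T\le n\}$ is negligible. Taking then $m=n$ and $\vartheta_n$ proportional to $(\theta,\|\tilde g\|_\infty,\dots,\|\tilde g\|_\infty)$ proves \eqref{balest}.

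\step{Step 2}
The choice $\theta=0$ gives the second bound of the lemma. For the first, let $g_j$ be the $L^2(\cC)$ projection of $g$ onto the functions which are polynomials of degree at most $2$ on each cube of generation $j$. Let $s_j$ be the side of these cubes. By the Bramble--Hilbert lemma, $\|g_j-g_{j-1}\|_{L^2}\le Cs_j^3\|g\|_{H^3}$ for $j\ge0$, with $g_{-1}=0$.

The coefficients of $g_j-g_{j-1}$ on the functions $\mathbf 1_Q((x-x_Q)/s_j)^\beta$ have $\ell^2$ norm at most $Cs_j^{-3}\|g_j-g_{j-1}\|_{L^2}$, because the dimension is $6$. Hence $g_J=\theta\cdot\Phi$ with $|\theta|\le CJ^{3/2}\|g\|_{H^3}$. Moreover $\|g-g_J\|_\infty\le C\Lambda N^{-1}\operatorname{Lip}g$, and \eqref{balest} applies. On the negligible event, we use $\|g\|_\infty\le C\Lambda(\|g\|_{L^2}+\operatorname{Lip}g)$.
\end{proof}

We will combine this lemma with the following observation. Let $\zeta$ be a random measure such that, for every $k$ and every deterministic $\phi$,
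\begin{equation}\label{two}
\zeta(\phi)\prec\min\big(N^{-1}\|\phi\|_{3,k},\ N^{-1/2}|\phi|_k\big).
\end{equation}
Apply this with weight $k+2$ to $\br v^ke^{i\xi\cdot v}$. Minkowski's inequality yields
\begin{equation}\label{712}
\|\zeta\|_{-2,k}^2\prec\int_{\R^3}\br\xi^{-4}\min\big(N^{-2}\br\xi^6,N^{-1}\big)d\xi\le CN^{-7/6}.
\end{equation}

\subsection{The graph of candidates}

\begin{lem}\label{graph}
In any round, the event that some component has more than $\kappa$ edges, or that there are more than $\kappa$ loops, is negligible.
\end{lem}

\begin{proof}
By \eqref{dens}, the joint law of any $\kappa$ of the candidates is at most $(3/2)^\kappa$ times that of independent uniform pairs. A large component contains $\kappa$ edges whose adjacency graph has a spanning tree. There are $\kappa^{\kappa-2}$ such trees, and a uniform pair meets a given edge with probability at most $4/N$. The probability of a large component is thus at most
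\[
\binom{N_1}\kappa\Big(\frac32\Big)^\kappa\kappa^{\kappa-2}\Big(\frac4N\Big)^{\kappa-1}\le N\Big(\frac{6eN_1}N\Big)^\kappa\le N2^{-\kappa}.
\]
The probability of $\kappa$ loops is at most $\binom{N_1}\kappa(3/(2N))^\kappa\le2^{-\kappa}$.
\end{proof}

\subsection{The cost}

\begin{proof}[Proof of Theorem \ref{mr}-(i)]
Conservation follows from \eqref{coll}. Each $\Phi(e)$ has $O(J)$ nonzero coordinates, so each choice requires only $O(J)$ coordinates of $Z_i=\sum_{j\le i}\Phi(e_j)-\sum_{j\le i}\pi_j(\Phi)$. We store the nonzero coordinates of the first sum in a search tree. The second sum is obtained as follows.

In Stage 1, each of its coordinates is a multiple of the product of two moments of the labelled empirical measure on dyadic cubes of $\R^3$. The $O(NJ)$ nonzero moments are tabulated in advance. In Stage 2, the vectors $\pi_j(\Phi)$ have $O(NJ)$ nonzero coordinates in total, and are accumulated directly. In Stage 3, each coordinate is the product of an elementary integral in $(\theta,\varphi)$ and of a running sum attached to a dyadic cube of $\R^4$. Each collision updates $O(J)$ of these sums.

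A round thus costs $O(N\log^2N)$. There are $p/\tau\le pN^{\eta+a}$ rounds per unit of time, and $\eta+a<\e$.
\end{proof}

\section{Main estimates on the equation}\label{main}

\subsection{The collision operator}
Since $D$ annihilates affine functions, $A\phi$ is more regular on the diagonal than its gain and loss parts.

\begin{lem}\label{op}
Let $k\ge3$. There are $C,K$ and $k'\ge k$ with the following properties.

(i) For $R\ge1$, the $H^3$ norms and the Lipschitz constants of $D\phi$ and $A\phi$ on $[-R,R]^6$ are at most $CR^K\|\phi\|_{3,k}$.

(ii) For $j\in\{2,3\}$, $|\beta|=j$, $\delta>0$ and $w\in\R^3$,
\begin{equation}\label{comm}
\big\|\partial_v^\beta A\phi(\cdot,w)+|\cdot-w|^\gamma\partial^\beta\phi\big\|_{0,k+3}\le\br w^K\big(\delta\|\phi\|_{j,k+3}+C_\delta|\phi|_k\big).
\end{equation}
In particular,
\begin{equation}\label{slice}
\|A\phi(\cdot,w)\|_{j,k+4}\le C\br w^K\big(\|\phi\|_{j,k+3}+|\phi|_k\big).
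\end{equation}

(iii) For all signed measures $h,h'$ with finite moments,
\[
|(h\otimes h')(A\phi)|\le C\|\phi\|_{3,k}\|h\|_{-2,k'}\|h'\|_{-2,k'}.
\]
\end{lem}

\begin{proof}
By mollification we may assume that $\phi$ is smooth. Write $(v,w)=(x+y,x-y)$. Then $U\phi$ is the average of $\phi(x+Oy)$ over the rotations $O$. Hence $D\phi$ is smooth, and it vanishes to second order at $y=0$.

\step{Point (i)}
After multiplying by a cutoff at distance $CR$, we may assume that $\phi\in H^3(\R^3)$, with norm at most $CR^k\|\phi\|_{3,k}$. The Fourier transform of $D\phi$ in $x$ is $2\hat\phi(\xi)d(\xi,y)$, where
\[
d(\xi,y)=\int\cos(|\xi|\,y\cdot\sigma)\,d\sigma-\cos(\xi\cdot y)=\frac{\sin(|\xi||y|)}{|\xi||y|}-\cos(\xi\cdot y).
\]
We have $|\nabla_y^bd|\le C|\xi|^b$, and $d$ and $\nabla_yd$ vanish at $y=0$. Leibniz's rule gives
\[
|\nabla_y^b(|y|^\gamma d)|\le C\br\xi^b(|y|^\gamma+|y|^{\gamma-1}),\qquad b\le3.
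\]
This is locally square integrable in $y$, and the $H^3$ bounds follow from Plancherel's theorem. The Lipschitz bounds hold because $\phi$ is Lipschitz, so that $D\phi$ is Lipschitz and is $O(|v-w|)$.

\step{Point (ii)}
A translation changes the weighted norms by powers of $\br w$, so we take $w=0$. Let $T\phi=\partial^\beta A\phi(\cdot,0)+|v|^\gamma\partial^\beta\phi$. Since $D\phi(\cdot,0)$ is smooth and is $O(|v|^2)$, the distribution $T\phi$ has no singular part at $0$. It suffices to estimate it on the annuli $\Omega_r=\{r\le|v|\le2r\}$, $r\in2^{\mathbb Z}$. We write $B_r=\{|v|<r\}$.

We start with $r=1$. Let $\psi$ be $\phi-\phi(0)$ times a cutoff which is supported in $B_3$ and equals $1$ on $B_2$. The parametrization $v'=(v\cdot\omega)\omega$ gives
\[
|v|\,U\psi(v,0)=2\int_{\mathbb S^2}G(v\cdot\omega,\omega)\,d\omega,\qquad G(s,\omega)=|s|\psi(s\omega).
\]
By the dual of Plancherel's formula for the Radon transform in $\R^3$,
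\[
\Big\|\nabla_v\int F(v\cdot\omega,\omega)\,d\omega\Big\|_{L^2(\R^3)}\le C\|F\|_{L^2(\R\times\mathbb S^2)}\qquad\text{for every }F.
\]
Hence, for $1\le i\le3$,
\[
\|\nabla^i(|v|U\psi(\cdot,0))\|_{L^2}\le C\|\partial_s^{i-1}G\|_{L^2}\le C\|\psi\|_{H^{i-1}}.
\]
The last step uses polar coordinates and Hardy's inequality. For $i=3$, no Dirac mass appears in $\partial_s^2G$ because $\psi(0)=0$. The $L^2(\Omega_1)$ norm of $U\psi(\cdot,0)$ is also at most $C\|G\|_{L^2}$. In the loss part of $T\phi$, the derivatives of order $j$ cancel. Therefore
\begin{equation}\label{unit}
\|T\phi\|_{L^2(\Omega_1)}\le C\big(\|\phi\|_{H^{j-1}(B_3)}+|\phi(0)|\big).
\end{equation}

With $\phi_r=\phi(r\,\cdot)$, we have $\|T\phi\|_{L^2(\Omega_r)}=r^{\gamma-j+3/2}\|T\phi_r\|_{L^2(\Omega_1)}$. For $r\ge1$, this is at most $C(\|\phi\|_{H^{j-1}(B_{3r})}+r|\phi(0)|)$. Multiplying by $r^{-k-3}$ and summing the squares, we see that these annuli contribute at most $C(\|\phi\|_{j-1,k+3}+|\phi|_k)$.

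For $r<1$, fix $s\in(3,6)$ with $3/s<\gamma+1/2$. Since $T$ annihilates affine functions, we may subtract from $\phi_r$ a polynomial of degree $j-2$ before using \eqref{unit}. The Poincar\'e and Sobolev inequalities then give
\[
\|T\phi\|_{L^2(\Omega_r)}\le Cr^{\gamma-j+3/2}\|\nabla^{j-1}\phi_r\|_{L^s(B_3)}\le Cr^{\gamma+1/2-3/s}\|\nabla^{j-1}\phi\|_{L^s(B_3)},
\]
which is summable.

Both $\|\phi\|_{j-1,k+3}$ and $\|\nabla^{j-1}\phi\|_{L^s(B_3)}$ are at most $\delta\|\phi\|_{j,k+3}+C_\delta|\phi|_k$, by interpolation and because $s<6$. This proves \eqref{comm}. Together with $|A\phi(v,w)|\le C\br v^{k+1}\br w^{k+1}|\phi|_k$, it implies \eqref{slice}.

\step{Point (iii)}
Choose nonnegative $\chi_1,\chi_2\in C_c^\infty(\R^3)$ such that the integer translates of $\chi_1$ sum to $1$, and the dyadic dilates of $\chi_2$ sum to $1$ outside the origin. We take $\chi_2$ supported in $\{1\le|z|\le4\}$. Put $\chi(v,w)=\chi_1(v)\chi_2(v-w)$. Let $B$ be an open ball containing all the spheres of diameter $[v,w]$ with $(v,w)\in\operatorname{supp}\chi$. We claim that
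\begin{equation}\label{mixed}
\|\nabla_v^2\nabla_w^2(\chi A\phi)\|_{L^2(\R^6)}\le C\big(\|\nabla^2\phi\|_{L^2(B)}+\|\nabla^3\phi\|_{L^2(B)}\big).
\end{equation}
In the loss terms, at most two derivatives fall on $\phi$. For the gain term, the derivatives of order $b$ in $y$ of $\sin(|\xi||y|)/(|\xi||y|)$ are $O(\br\xi^{b-1})$ when $|y|\ge1/2$. So $U$ maps $H^3$ to $H^4_{\rm loc}$ away from the diagonal. This bounds the left side by $C\|\phi\|_{H^3(B)}$, and \eqref{mixed} follows after subtracting an affine function.

For dyadic $r\le1$ and $z\in r\mathbb Z^3$, let $G_{r,z}=\chi((v-z)/r,(w-z)/r)A\phi$. We rescale \eqref{mixed} and use $\|\nabla^2\phi\|_{L^2(z+rB)}\le Cr\|\nabla^2\phi\|_{L^6(z+rB)}$ to obtain
\[
\|\nabla_v^2\nabla_w^2G_{r,z}\|_{L^2}\le Cr^{\gamma+1/2}\br z^k\|\phi\|_{3,k}.
\]
Let $n_{r,z}(h)=\sup\{h(u):u\in H_0^2(z+rB),\ \|\nabla^2u\|_{L^2}\le1\}$. Then
\[
|(h\otimes h')(G_{r,z})|\le n_{r,z}(h)\,n_{r,z}(h')\,\|\nabla_v^2\nabla_w^2G_{r,z}\|_{L^2}.
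\]
For fixed $r$, the balls $z+rB$ have bounded overlap. Testing $h$ against linear combinations of the optimal functions $u$ gives $\sum_z\br z^{2k}n_{r,z}(h)^2\le C\|h\|_{-2,k}^2$. We can thus sum over $z$ by the Cauchy--Schwarz inequality, and then over $r$.

Since $A\phi$ vanishes on the diagonal, what remains is $\chi_\infty(v-w)A\phi$, where $\chi_\infty$ is smooth, vanishes on $B_2$ and equals $1$ outside $B_4$. By the argument for \eqref{mixed}, its derivatives of order at most $2$ in $v$ and at most $2$ in $w$ have $L^2([-R,R]^6)$ norms at most $CR^K\|\phi\|_{3,k}$. After multiplication by $\br v^{-k'}\br w^{-k'}$ with $k'$ large, it is therefore bounded in the Hilbert tensor product $H^2\otimes H^2$. This completes the proof.
\end{proof}

\subsection{The backward linearized equation}

\begin{prop}\label{back}
For $k\ge3$ there is $k_1\ge k$ with the following property. Let $f_0,g_0\in\cP$ have moments $m_{k_1}$ at most $\bar m$. Put
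\[
\bar f_s=\tfrac12(S_sf_0+S_sg_0),\qquad\cL_s\phi=\int A\phi(\cdot,w)\bar f_s(dw).
\]
For $t\ge0$, $j\in\{2,3\}$ and $\|\phi\|_{j,k}<\infty$, there is a solution of $\partial_s\phi_s=-\cL_s\phi_s$ on $[0,t]$ with $\phi_t=\phi$, $\sup_s|\phi_s|_k<\infty$ and
\begin{equation}\label{decay}
\|\phi_s-\Pi\phi_s\|_{j,k+3}\le Ce^{-\lambda(t-s)}\|\phi\|_{j,k}.
\end{equation}
Moreover,
\begin{equation}\label{stab}
\|S_tf_0-S_tg_0\|_{-2,k}\le Ce^{-\lambda t}\|f_0-g_0\|_{-2,k+3}.
\end{equation}
The constants $C,\lambda>0$ depend only on $\gamma,k,\bar m$.
\end{prop}

\begin{proof}
Take $k_1$ larger than $2k$ and than the exponent $K$ in Lemma \ref{op}-(ii). Write $\cL_s=\cG_s-\nu_s$, with $\nu_s(v)=\int|v-w|^\gamma\bar f_s(dw)$. From
\[
(3+|v|^2)^2\le\nu_s(v)\int|v-w|^{4-\gamma}\bar f_s(dw)
\]
we get $c_0\br v^\gamma\le\nu_s\le C\br v^\gamma$ for some $c_0>0$. By \eqref{pov}, since $4/(k+2)\le4/5$,
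\begin{equation}\label{gain}
|\cG_s\phi(v)|\le\big(0.9+C\br v^{-k}\big)\nu_s(v)\br v^k|\phi|_k.
\end{equation}

\step{Step 1: existence}
Let $\chi_R=\chi(\cdot/R)$, $R\ge1$, where $\chi\in C_c^\infty$ has values in $[0,1]$ and equals $1$ near $0$. By \eqref{slice}, $\chi_R\cL_s$ is bounded for the norm $\|\cdot\|_{j,k+3}+|\cdot|_k$. So the equation with $\chi_R\cL_s$ in place of $\cL_s$ has a solution $\phi^R$.

Let $\bar y(s)=\sup_{s\le r\le t}|\phi_r^R|_k$. Duhamel's formula with damping $\chi_R\nu$, and \eqref{gain}, give
\[
\bar y(s)\le|\phi|_k+0.9\,\bar y(s)+C\int_s^t\bar y(r)\,dr .
\]
Hence $\bar y$ is bounded uniformly in $R$. Next, the derivatives of $\chi_R$ are $O(\br v^{-1})$ uniformly in $R$. For $|\beta|=j$, \eqref{comm} and \eqref{slice} thus give
\[
\|(\partial_s-\chi_R\nu_s)\partial^\beta\phi_s^R\|_{0,k+3}\le C\big(\|\phi_s^R\|_{j,k+3}+|\phi_s^R|_k\big).
\]
By Gr\"onwall's lemma, $\|\phi_s^R\|_{j,k+3}$ is bounded uniformly in $R$. So is $|\partial_s\phi_s^R|_{k+1}$. A subsequence converges locally uniformly to a solution satisfying the same bounds.

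\step{Step 2: three inequalities}
Let $u_s=\phi_s-\Pi\phi_s$, and set
\[
x(s)=\|u_s\|_{L^2(M)},\qquad y(s)=|u_s|_k,\qquad z(s)=\sum_{|\beta|=j}\|\partial^\beta u_s\|_{0,k+3}.
\]
Note that $\|u_s\|_{j,k+3}\le C(y(s)+z(s))$. Since $\cL_s\Pi=0$ and $\Pi\cL_\infty=0$,
\[
-\partial_su_s=\cL_su_s-\Pi(\cL_s-\cL_\infty)u_s=\cL_\infty u_s+(I-\Pi)(\cL_s-\cL_\infty)u_s .
\]
By \eqref{relax}, $|(\cL_s-\cL_\infty)u_s|_{k+1}\le Cd(s)y(s)$, where $d(s)=e^{-\lambda_0s/2}$. The spectral gap gives
\[
x(s)\le e^{-\lambda_0(t-s)}x(t)+C\int_s^te^{-\lambda_0(r-s)}d(r)y(r)\,dr .
\]
Using $\nu\ge c_0$, and \eqref{comm} with $\delta$ small,
\[
z(s)\le e^{-c_0(t-s)}z(t)+\int_s^te^{-c_0(r-s)}\Big(\frac{c_0}4z(r)+Cy(r)\Big)dr .
\]
Finally, by \eqref{gain}, there is $R_0$ such that for $|v|\ge R_0$,
\[
\frac{|u_s(v)|}{\br v^k}\le e^{-c_0(t-s)}y(t)+\int_s^te^{-\int_s^r\nu_{r'}(v)dr'}\big(0.95\,\nu_r(v)+Cd(r)\big)y(r)\,dr .
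\]
For $|v|\le R_0$, interpolation gives $|u_s(v)|\le\delta z(s)+C_\delta x(s)$ for every $\delta>0$.

\step{Step 3: decay}
Let $\lambda=\min(\lambda_0,c_0/100)$, $b\ge1$, and $\varpi(s)=\exp(-\lambda(t-s)+b\int_s^td)$. For $r\ge s$,
\[
\varpi(r)\le e^{\lambda(r-s)}\varpi(s),\qquad\text{and}\qquad\int_s^te^{-\lambda(r-s)}d(r)\varpi(r)\,dr\le\varpi(s)/b .
\]
Let $X,Y,Z$ be the suprema on $[0,t]$ of $x/\varpi$, $y/\varpi$, $z/\varpi$. They are finite by Step 1. Since $0.95\,\nu\le0.96(\nu-\lambda)$, Step 2 yields
\begin{gather*}
X\le x(t)+CY/b,\qquad Z\le2z(t)+CY,\\
Y\le y(t)+(0.96+C/b)Y+\delta Z+C_\delta X,
\end{gather*}
with constants independent of $b$ and $t$. Choosing first $\delta$ small and then $b$ large, we get $Y+Z\le C\|\phi\|_{j,k}$. As $d$ is integrable, this is \eqref{decay}.

\step{Step 4}
Let $h_s=S_sf_0-S_sg_0$. By the symmetry of $A\psi$ in $(v,w)$, we have $\frac d{ds}h_s(\psi)=h_s(\cL_s\psi)$. Hence $h_s(\phi_s)$ is constant. Since $h_0$ vanishes on collision invariants, $h_t(\phi)=h_0(u_0)$. Now \eqref{stab} follows from \eqref{decay} with $j=2$.
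\end{proof}

\section{The error over one time step}\label{one}

A labelled measure $F=(F_0,\dots,F_p)$ acts on $\psi=(\psi_0,\dots,\psi_p)$ by $F(\psi)=\sum F_l(\psi_l)$. Norms are summed over the labels. The mean-field version of round $n$ is the map $\cR_n$ defined by
\begin{gather*}
(\cR_nF)(\psi)=F(\psi)+\tfrac12(F\otimes F)(\cB_n\psi),\\
\cB_n\psi\big((v,l),(w,l')\big)=\rho_n(l,l')\Big[\psi_n(v)+\psi_n(w)-\psi_l(v)-\psi_{l'}(w)+\frac{A\psi_n(v,w)}\Lambda\Big].
\end{gather*}

\subsection{One round}

\begin{lem}\label{round}
Fix a configuration with speeds at most $\Lambda/2$. Let $F$ and $F^+$ be the labelled empirical measures before and after round $n$. Then $\zeta=F^+-\cR_nF$ satisfies \eqref{two}, and thus $\|\zeta\|_{-2,k}\prec N^{-7/12}$, for every $k\ge3$.
\end{lem}

\begin{proof}
All the representing points lie in $\cC$, and $\alpha(e)=|v_i-v_j|^\gamma$ for $e=(i,j)$. Put $g(e)=\psi_n(v_i)+\psi_n(v_j)-\psi_{l_i}(v_i)-\psi_{l_j}(v_j)$. Write $X\simeq Y$ if $X-Y\prec\min(\|\psi\|_{3,k},\sqrt N|\psi|_k)$. We claim that
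\begin{align*}
N(F^+-F)(\psi)&=\sum_{\text{selected}}g(e)+\sum_{\text{real}}\big[\psi_n(v_i')+\psi_n(v_j')-\psi_n(v_i)-\psi_n(v_j)\big]\\
&\simeq\sum_{\text{selected}}\big[g(e)+\mathbf 1_{\text{real}}\,D\psi_n(v_i,v_j)\big]\\
&\simeq\frac N{2N_1}\sum_{\text{candidates}}\cB_n\psi(e)\ \simeq\ \frac N2(F\otimes F)(\cB_n\psi).
\end{align*}
The three approximations are Lemma \ref{bal} applied to Stages 3, 2 and 1, each time conditionally on the earlier stages.

In Stage 3, the function is $\psi_n(x+r\sigma(\theta,\varphi))+\psi_n(x-r\sigma(\theta,\varphi))$. Its $H^3(\cC)$ norm and Lipschitz constant are at most $C\Lambda^K\|\psi\|_{3,k}$, by the chain rule and integration in $x$ first. In Stages 2 and 1, the same bound follows from Lemma \ref{op}-(i). In all three stages, the supremum norm is at most $C\Lambda^k|\psi|_k$.

In Stage 2, the sum of the means omits the loops and the large components. By Lemma \ref{graph}, restoring them changes the sum by a quantity $\prec|\psi|_k$.
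\end{proof}

\subsection{Wild's series}

\begin{lem}\label{wild}
Let $\mu\in\cP$ be supported in $\{|v|\le\Lambda\}$. Put $\bar F^0=(\mu,0,\dots,0)$ and $\bar F^n=\cR_n\bar F^{n-1}$. For every $k\ge3$ and $n\le p$,
\[
m_k(\bar F^n)\le C\Lambda^K,\qquad m_k\Big(S_\tau\mu-\sum_l\bar F_l^p\Big)\le C\Lambda^KN^{-2}.
\]
\end{lem}

\begin{proof}
Define $P(g,h)(\phi)=\frac12(g\otimes h)\big(\phi(v)+\phi(w)+A\phi/\Lambda\big)$. Then $m_k(P(g,h))\le C_km_{k+1}(g)m_{k+1}(h)$. Define measures of mass $1$ by
\[
W_0=\mu,\qquad W_n=\frac1n\sum_{l+l'=n-1}P(W_l,W_{l'}).
\]
We claim that $\bar F_l^n=b_{l,n}W_l$ for $l\le n$, and that $\bar F^n_l=0$ for $l>n$. This holds for $n=0$ since $b_{0,0}=1$. If it holds for $n-1$, the definition of $\rho_n$ gives
\[
\tfrac12(\bar F^{n-1}\otimes\bar F^{n-1})(\cB_n\psi)=nc_nW_n(\psi_n)-c_n\sum_{l<n}W_l(\psi_l).
\]
The claim follows because $b_{l,n-1}-c_n=b_{l,n}$ and $nc_n=b_{n,n}$. This also proves the first bound.

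Put $x=1-e^{-\Lambda t}$, so that $t=\tau$ corresponds to $x=q$. Equation \eqref{be} reads $\partial_tf=\Lambda(P(f,f)-f)$. Thus $G(x)=S_t\mu/(1-x)$ solves $G'=P(G,G)$, and $G^{(n)}(0)=n!\,W_n$. By \eqref{mom}, $m_k(G^{(p+1)}(x))\le C\Lambda^K$ on $[0,q]$. Taylor's formula gives
\[
m_k\Big(S_\tau\mu-\sum_{l\le p}(1-q)q^lW_l\Big)\le C\Lambda^Kq^{p+1}.
\]
Finally, $|b_{l,p}-(1-q)q^l|\le q^{p+1}\le N^{-2}$.
\end{proof}

\subsection{One step}

\begin{prop}\label{onestep}
Let $\mu\in\cP$ be the empirical measure of a configuration with speeds at most $2^{-p}\Lambda$. Let $\mu^+$ be the empirical measure after one step. For every $k\ge3$ and every $\phi$,
\[
(\mu^+-S_\tau\mu)(\phi)\prec N^{-1}\|\phi\|_{3,k},\qquad\|\mu^+-S_\tau\mu\|_{-2,k}\prec N^{-7/12}.
\]
\end{prop}

\begin{proof}
A round multiplies the maximal speed by at most $\sqrt2$, so Lemma \ref{round} applies to all the rounds. Let $F^n$ be the labelled empirical measure after round $n$. Put $\zeta^n=F^n-\cR_nF^{n-1}$ and $h^n=F^n-\bar F^n$. By Lemma \ref{wild}, it suffices to prove the two bounds for $h^p$. We argue by induction on $n$, for all $k$ at once. We have $h^0=0$ and
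\[
h^n(\psi)=\zeta^n(\psi)+h^{n-1}(\psi)+\tfrac12\big(h^{n-1}\otimes(F^{n-1}+\bar F^{n-1})\big)(\cB_n\psi).
\]
By \eqref{slice}, $\|h^n\|_{-2,k}\le\|\zeta^n\|_{-2,k}+C\Lambda^K\|h^{n-1}\|_{-2,k+4}$. Hence $\|h^n\|_{-2,k}\prec N^{-7/12}$.

For the first bound, let $\tilde\psi=\psi+\int\cB_n\psi(\cdot,y)\bar F^{n-1}(dy)$. This function is deterministic, and $\|\tilde\psi\|_{3,k+4}\le C\Lambda^K\|\psi\|_{3,k}$ by \eqref{slice}. The identity above becomes
\[
h^n(\psi)=\zeta^n(\psi)+h^{n-1}(\tilde\psi)+\tfrac12(h^{n-1}\otimes h^{n-1})(\cB_n\psi).
\]
The first two terms are $\prec N^{-1}\|\psi\|_{3,k}$, by Lemma \ref{round} and by induction. The last is $\prec N^{-7/6}\|\psi\|_{3,k}$ by Lemma \ref{op}-(iii), the terms of $\cB_n\psi$ which depend on one velocity only being bounded directly by duality.
\end{proof}

\section{Convergence uniformly in time}\label{unif}

\subsection{The initial condition}

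\begin{lem}\label{init}
For $a$ small enough and every $k\ge3$, we have $\E[m_k(\mu_0)]\le C_k$,
\[
(\mu_0-f_0)(\phi)\prec N^{-1+\eta}\|\phi\|_{3,k},\qquad\|\mu_0-f_0\|_{-2,k}\prec N^{-7/12}.
\]
\end{lem}

\begin{proof}
By \eqref{dens}, the law of each $X_i$ is at most $\frac32f_0$. All other particles have speeds at most $3$. This gives the moment bound.

Let $\zeta=N^{-1}\sum_i(\delta_{X_i}-f_0)$. Lemma \ref{bal} applies to the restriction of $\phi$ to $[-\Lambda,\Lambda)^3$. The rest of $\phi$ contributes to $\zeta(\phi)$, in $L^r$ norm, at most
\[
C|\phi|_k\,f_0\big(\br v^{kr}\mathbf 1_{\{|v|\ge\Lambda\}}\big)^{1/r}\le C_rN^{-1}|\phi|_k.
\]
So $\zeta$ satisfies \eqref{two} and \eqref{712}. Taking for $\phi$ the collision invariants, we get $|u|+|z-3|\prec N^{-\eta}$. For $a$ small, the fixed configuration is therefore used only on a negligible event. Outside this event, $m_k(\mu_0-f_0-\zeta)\le CN^{-1+\eta}$.
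\end{proof}

\subsection{Moments of the particle system}

\begin{lem}\label{pm}
For every $k$, $\sup_n\E[m_k(\mu_n)]$ is bounded uniformly in $N$.
\end{lem}

\begin{proof}
We may assume that $k\ge110$. Condition on the configuration before a round. Fix $e=(i,j)$ and put $\beta(e)=\rho(e)\alpha(e)/(16N\Lambda)$.

By \eqref{dens} applied to the three stages, the mean number of real collisions along $e$ with direction in $d\sigma$ is at most $27\beta(e)\,d\sigma$. By \eqref{dens} and Lemma \ref{graph}, a given candidate equals $e$ and lies in a component with at most $\kappa$ edges with probability at least $1/(4N^2)$. So the mean number of real collisions along $e$ is at least $\beta(e)$. The mean increment of $m_k$ is thus at most
\[
\frac1N\sum_e\beta(e)\big[27I_k(v_i,v_j)-\br{v_i}^k-\br{v_j}^k\big].
\]
By \eqref{pov2} and the conservation of energy, this is at most $Chm_{k-1}$, where $h=q/\Lambda$.

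In the first round we have more. There $\rho(e)\ge q/2$ for $i\ne j$, and $\alpha(e)\ge1$ when $|v_i|\ge4$ and $|v_j|^2\le6$. So the mean increment is at most $h(-2cm_k+Cm_{k-1})$ for some $c>0$.

Use $m_{k-1}\le\delta m_k+C_\delta$ with $\delta$ small. The mean $y_n$ of $m_k$ after round $n$ satisfies $y_1\le e^{-ch}y_0+Ch$, and $y_n\le e^{ch/(2p)}y_{n-1}+Ch$ for $n\ge2$. Hence $y_p\le e^{-ch/2}y_0+Ch$. Iterating over the steps, we conclude by Lemma \ref{init}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{mr}-(ii)-(iii)]
Let $t_n=n\tau$, $\mu_0^-=f_0$, and $\mu_n^-=S_\tau\mu_{n-1}$ for $n\ge1$. Put $g_t=S_{t-t_n}\mu_n$ on $[t_n,t_{n+1})$. Thus $g$ solves \eqref{be} between the times $t_n$, at which it jumps by $\Delta_n=\mu_n-\mu_n^-$. Each $\Delta_n$ vanishes on the collision invariants.

\step{Step 1: the jumps}
For every $m$, the probability that $\mu_{n-1}$ has a particle of speed larger than $2^{-p}\Lambda$ is at most $N(2^p/\Lambda)^m\E[m_m(\mu_{n-1})]$. By Lemma \ref{pm}, this event is negligible. On it, all speeds are still at most $\sqrt{3N}$. Proposition \ref{onestep} and \eqref{mom} therefore give, for $n\ge1$ and every weight $l\ge3$,
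\begin{equation}\label{kick}
\Delta_n(\phi)\prec N^{-1}\|\phi\|_{3,l},\qquad\|\Delta_n\|_{-2,l}\prec N^{-7/12}.
\end{equation}
For $n=0$ we use Lemma \ref{init}, or $\Delta_0=0$ if $\mu_0=f_0$. We will also use that $\sum_ie^{-\lambda t_i}\le C_\lambda\Lambda N^\eta$.

\step{Step 2: moments with high probability}
Let $l\ge4$ be at least the index $k'$ associated with $k+3$ in Lemma \ref{op}. Let $l_1$ be associated with $l$ in Proposition \ref{back}. Iterating \eqref{mom},
\[
m_{l_1}(\mu_n)\le m_{l_1}(f_0)+C+\sum_{i\le n}e^{-(t_n-t_i)}|\Delta_i(\br v^{l_1})|.
\]
The sum is $\prec N^{-1+\eta}$ by Step 1. For $a$ small, it exceeds $1$ only on a negligible event. So there is a constant $\bar m$ such that, for each $n$, the event
\[
\mathcal E_n=\{\max(m_{l_1}(\mu_n),m_{l_1}(\mu_n^-))>\bar m\}
\]
is negligible.

\step{Step 3: a first bound}
We have the telescoping sum
\[
g_t-f_t=\sum_{t_i\le t}\big(S_{t-t_i}\mu_i-S_{t-t_i}\mu_i^-\big).
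\]
Outside $\mathcal E_i$, by \eqref{stab}, the $i$-th term has norm $\|\cdot\|_{-2,l}$ at most $Ce^{-\lambda(t-t_i)}\|\Delta_i\|_{-2,l+3}$. On $\mathcal E_i$, by \eqref{relax}, its norm is at most $CN^le^{-\lambda_0(t-t_i)/2}$. Summing the $L^r$ norms, we obtain, uniformly in $t$,
\begin{equation}\label{first}
\|g_t-f_t\|_{-2,l}\prec N^{-7/12+\eta}.
\end{equation}

\step{Step 4: smooth observables}
Fix $t=t_n$. Let $\phi_s$ be given by Proposition \ref{back} with $j=3$ and both initial data equal to $f_0$, so that $\bar f_s=f_s$. The functions $u_s=\phi_s-\Pi\phi_s$ are deterministic. Put $h_s=g_s-f_s$. Between the jumps,
\[
\frac d{ds}h_s(\phi_s)=\Big(\tfrac12g_s\otimes g_s-\tfrac12f_s\otimes f_s-h_s\otimes f_s\Big)(A\phi_s)=\tfrac12(h_s\otimes h_s)(Au_s).
\]
Consequently,
\[
\mu_n(\phi)-f_t(\phi)=\sum_{i\le n}\Delta_i(u_{t_i})+\frac12\int_0^t(h_s\otimes h_s)(Au_s)\,ds .
\]
By \eqref{decay} and Step 1, the sum is $\prec N^{-1+\eta}\|\phi\|_{3,k}$. By \eqref{decay}, Lemma \ref{op}-(iii) and \eqref{first}, the integral is $\prec N^{-7/6+2\eta}\|\phi\|_{3,k}$, which is no larger since $\eta\le1/6$. Choosing $a$ so that $\Lambda^K\le N^\eta$ proves (ii).

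\step{Final step}
Bo{\l}botowski and Bouchitt\'e \cite[Theorem 3.1]{BB} proved that, for probability measures with finite second moments,
\[
\cW_2^2(\mu,f)\le4\sup\{(\mu-f)(u):\operatorname{Lip}(\nabla u)\le1\}.
\]
For $\mu,f\in\cP$ we may assume that $u(0)=0$ and $\nabla u(0)=0$. Then $\|u\|_{2,l}\le C$, because $l\ge4$. Hence $\cW_2^2(\mu_n,f_{t_n})\le C\|\mu_n-f_{t_n}\|_{-2,l}$, and (iii) follows from \eqref{first}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition \ref{low}]
Choose $R\ge1$ with $M(|v|\ge R)=1/(2N)$. Then $M(|v|\ge R+2/R)\ge c_1/N$ for a universal $c_1\in(0,1/2]$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $i=0,1$, put $\phi_i(v)=\chi(R(|v|-R)-i)$. The derivatives of $\phi_i$ of order at most $3$ are $O(\br v^3)$ uniformly in $R$, so $\|\phi_i\|_{3,5}\le C$.

Let $\nu$ be the empirical measure of $N$ points. If one of them satisfies $|v|\ge R+1/R$, then $(\nu-M)(\phi_0)\ge1/(2N)$. Otherwise $\nu(\phi_1)=0$, and $(M-\nu)(\phi_1)\ge c_1/N$. In both cases
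\[
|(\nu-M)(\phi_0)|+|(\nu-M)(\phi_1)|\ge c_1/N.
\]
Apply this to $\nu_n$ and take expectations. Since $f_{t_n}(\phi_i)\to M(\phi_i)$ by \eqref{gap}, the result follows.
\end{proof}

\end{document}
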